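\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\A}{{\bf A}}
\newcommand{\Fq}{{\bf F}_q}
\newcommand{\oo}{\mathfrak{o}}

\begin{document}

\title[Minimality by a Gauss Sum]
{\bf On the Minimality of the Theta Representation of $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ginzburg proved that the theta representation of the double cover of
$F_4$ has no nonzero Fourier coefficient attached to a unipotent orbit
greater than the minimal one. We give a short proof, valid over every
global field of characteristic not two. It rests on one Hecke
eigenvalue and one quadratic Gauss sum, and treats all orbits at once.
\end{abstract}

\maketitle

\section{\bf Introduction}

An automorphic representation with few nonzero Fourier coefficients
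can serve as a kernel for lifting automorphic forms from one group to
another. For the exceptional group $F_4$ such a kernel is provided by
the theta representation $\Theta$, a residue of the Borel Eisenstein
series on the double cover. The liftings constructed by Ginzburg in
\cite{G}, and the modular form of weight one half studied in
\cite{L-P}, depend on Theorem 1 of \cite{G}. It asserts that the
Fourier coefficients of $\Theta$ vanish for each of the fourteen
unipotent orbits greater than the minimal orbit $A_1$. Our purpose is
to give a simple proof of that theorem.

We recall the known approaches. In \cite{G}, the orbit
$\widetilde{A}_2$ and the orbits above it are excluded by unfolding an
Eisenstein series. Five more orbits are then excluded one at a time,
using root exchange and the smallness of the theta representations of
Levi subgroups.

Over a number field one can instead appeal to the local theory of wave
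front sets. Loke and Savin \cite{L-S} had earlier constructed $\Theta$
over ${\bf Q}$, with a real component taken from \cite{A-B-P-T-V}. At
an archimedean place one identifies the annihilator with the Joseph
ideal and applies a theorem of Matumoto; see \cite{M-S} for this
method. At a $p$-adic place with $p$ large, Karasiewicz, Okada and Wang
\cite{K-O-W} determined the stable wave front set of theta
representations in general, confirming a formula conjectured in
\cite{G-T}. An extension is given in \cite{G-W}. This route passes
through pro-$p$ Iwahori Hecke algebras, Okada's reduction to finite
groups, Lusztig's results on those groups, and the M\oe
glin--Waldspurger theorem on degenerate Whittaker models.

The proof given here uses none of these tools. A short root determines
a seven dimensional abelian unipotent group $N$, which carries a
quadratic form $Q$. Let $\theta\in\Theta$ be a unit vector which is
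unramified at a place with uniformizer $\varpi$ and residue field
$\Fq$. We show that on the points $\varpi^{-1}r$ of $N$, with
$0\ne r\in\Fq^7$, the matrix coefficient of $\theta$ equals $q^{-3}$
times the quadratic residue symbol of $Q(r)$. A Gauss sum then shows
that $\theta$ has no Fourier coefficient along a non-isotropic
character of $N$. This already implies the theorem, because the grading
attached to each of the fourteen orbits has a short root of degree two.
Besides the structure theory of the group and its cover, and the list
of weighted Dynkin diagrams, we quote only general facts about
Eisenstein series. No result of \cite{G} is used.

Several ingredients are not new. Proposition \ref{residue} is the
standard construction of \cite{K-P}, as in \cite{L-S} and \cite{G}.
Proposition \ref{hecke} expresses the known fact that the local theta
representation corresponds to the trivial representation under the
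Hecke algebra isomorphism of \cite{S}. We prove it directly, by the
rank one calculation of Casselman \cite{Ca}. Measuring a representation
by its spectrum on an abelian unipotent group is Howe's idea of rank
(\cite{H}; see also \cite{K-S}), and rank was related to the size of
Hecke eigenvalues in \cite{D-H-L}. General comparisons between Fourier
coefficients along different unipotent groups can be found in
\cite{G-G-S}. What we add is the exact computation in the proof of
Proposition \ref{cone}, and the direct reduction of all the orbits to
that proposition.

Subsections 2.1--2.3 contain the definitions and the construction of
$\Theta$. The Hecke eigenvalue is computed in subsection 2.4 and the
Gauss sum in subsection 2.5. The theorem is stated and proved in
subsection 2.6.

\section{\bf The Theta Representation of $F_4$}

\subsection{\bf Notations}

Let $F$ be a global field. We assume that its characteristic is not
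two, as is necessary for the double cover to be defined. Let $\A$ be
the adele ring, and fix a nontrivial character $\psi$ of
$F\backslash\A$. For a unipotent group $V$ we write
$[V]=V(F)\backslash V(\A)$, and give this space volume one.

Let $G$ be the Chevalley group of type $F_4$, with Borel subgroup
$B=TU$. The long roots are $\pm e_i\pm e_j$, and the short roots are
$\pm e_i$ and $\frac12(\pm e_1\pm e_2\pm e_3\pm e_4)$. The simple roots
are
$$\alpha_1=e_2-e_3,\quad \alpha_2=e_3-e_4,\quad \alpha_3=e_4,\quad
\alpha_4=\tfrac12(e_1-e_2-e_3-e_4).$$
We abbreviate $\sum n_i\alpha_i$ to $(n_1n_2n_3n_4)$. The dominant
short root is $e_1=(1232)$, and half the sum of the positive roots is
$\rho=\frac12(11,5,3,1)$. Put $d_\alpha=2$ for $\alpha$ long and
$d_\alpha=1$ for $\alpha$ short, so that $d_\alpha\alpha^\vee=2\alpha$.

Let $\widetilde{G}_\nu$ and $\widetilde{G}(\A)$ be the metaplectic
double covers of $G(F_\nu)$ and $G(\A)$; see \cite{M} and \cite{St}.
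The group $G(F)$ and the unipotent subgroups lift canonically, and we
identify them with their lifts. The unipotent lifts are compatible with
conjugation. In $\widetilde{G}_\nu$ set
$$w_\alpha(t)=x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t),\qquad
w_\alpha=w_\alpha(1),\qquad h_\alpha(t)=w_\alpha(t)w_\alpha^{-1}.$$
With $(s,t)$ the quadratic Hilbert symbol, we have
\begin{align}
h_\alpha(s)h_\alpha(t)&=(s,t)^{d_\alpha-1}h_\alpha(st),\label{symbol}\\
w_\alpha^{-1}x_\alpha(r)&=
x_\alpha(-r^{-1})\,h_\alpha(r^{-1})\,x_{-\alpha}(r^{-1}).\label{sl2}
\end{align}
The second identity follows from the definitions and from
$w_\alpha^{-1}x_{\pm\alpha}(r)=x_{\mp\alpha}(-r)w_\alpha^{-1}$.

The center of $\widetilde{T}_\nu$ is $\{\pm1\}\times Z_\nu$, where
$Z_\nu$ is the group of all elements
$$h_{\alpha_1}(t_1^2)h_{\alpha_2}(t_2^2)h_{\alpha_3}(t_3)
h_{\alpha_4}(t_4).$$
We have $w_\alpha h_\beta(t)w_\alpha^{-1}=
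h_\beta(t)h_\alpha(t^{-\langle\alpha,\beta^\vee\rangle})$, and
$d_\alpha$ divides $d_\beta\langle\alpha,\beta^\vee\rangle$. Hence
$Z_\nu$ is stable under the Weyl group. In particular, it contains
$h_\alpha(t)$ for every short root $\alpha$.

Call a place $\nu$ \emph{odd} if it is finite and its residue field
$\Fq$ has odd order. At such a place, $\oo$ denotes the ring of
integers and $\varpi$ a uniformizer. Let $\eta$ be the quadratic
character of $\Fq^*$, extended by $\eta(0)=0$. Then
$(a,\varpi)=\eta(a)$ for $a\in\oo^*$. The cover splits over $K=G(\oo)$
(\cite{Mo}), and we identify $K$ with its lift, which is generated by
the $x_\alpha(r)$ with $r\in\oo$. Let $J\subset K$ be the inverse image
of $B(\Fq)$. We give $\oo$ and $J$ volume one.

\subsection{\bf Fourier Coefficients Attached to Unipotent Orbits}

A unipotent orbit $\mathcal{O}$ is described by its weighted Dynkin
diagram $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$; see \cite{C}, page
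401. The diagram defines a grading
$\deg(n_1n_2n_3n_4)=\sum\epsilon_in_i$. For $j\ge1$ let $U(j)$ be the
group generated by the root groups of degree at least $j$. Let $L$ be
the Levi subgroup generated by $T$ and the root groups of degree zero.
It acts linearly on the vector space $V=U(2)/U(3)$, whose coordinates
are indexed by the roots of degree two. For a linear form
$\ell\in V^*(F)$ and an automorphic form $\theta$, put
\begin{equation}\label{coef}
\theta_\ell(g)=\int\limits_{[U(2)]}\theta(ug)\psi(\ell(u))\,du .
\end{equation}
This Fourier coefficient is \emph{attached to} $\mathcal{O}$ if the
$L$-orbit of $\ell$ is open in $V^*$ over the algebraic closure. All
rational points of the open orbit are allowed. When some
$\epsilon_i=1$ one also considers integrals over larger subgroups of
$U(1)$, possibly against a theta function. These contain \eqref{coef}
as an inner integral, so they vanish when it does.

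\subsection{\bf The Residue of the Eisenstein Series}

For $\lambda\in{\bf C}^4$ there is, up to isomorphism, one irreducible
genuine representation of $\widetilde{T}_\nu$ on which $Z_\nu$ acts by
$z\mapsto|z|^\lambda$. Let $I_\nu(\lambda)$ be its normalized induction
to $\widetilde{G}_\nu$. We regard its elements as functions with values
in the inducing representation. They are left $U(F_\nu)$-invariant and
satisfy
\begin{equation}\label{torus}
f(h_\alpha(t)g)=|t|^{\langle\lambda+\rho,\alpha^\vee\rangle}f(g)
\qquad\text{whenever } h_\alpha(t)\in Z_\nu .
\end{equation}
The standard intertwining integrals
$M_w:I_\nu(\lambda)\to I_\nu(w\lambda)$ converge and are holomorphic
when ${\rm Re}\,\lambda$ is strictly dominant. They satisfy
$M_{ww'}=M_wM_{w'}$ when the lengths add.

Let $E(g,f,\lambda)$ be the Eisenstein series attached to
$\otimes'_\nu I_\nu(\lambda)$, and write
$s_i=\langle\lambda,\alpha_i^\vee\rangle$. The representation $\Theta$
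is the space of multi-residues of these series at $s_1=s_2=\frac12$,
$s_3=s_4=1$, that is, at
$$\lambda_0=\tfrac12(8,3,2,1).$$
Let $w_0=-1$ be the longest Weyl element, and let
$\Theta_\nu\subset I_\nu(-\lambda_0)$ be the image of
$I_\nu(\lambda_0)$ under $M_{w_0}$.

\begin{proposition}\label{residue}
We have $\Theta\cong\otimes'_\nu\Theta_\nu$, and the functions in
$\Theta$ are square integrable.
\end{proposition}

\begin{proof}
We use the theory of \cite{M-W}, which includes covering groups and
function fields. The constant term of $E$ along $U$ is $\sum_wM_wf$. By
the Gindikin--Karpelevich formula (\cite{Ga}), the places outside a
large finite set $S$ contribute to $M_wf$ the factor
$$\prod_{\alpha>0,\ w\alpha<0}
\frac{\zeta^S(d_\alpha\langle\lambda,\alpha^\vee\rangle)}
{\zeta^S(d_\alpha\langle\lambda,\alpha^\vee\rangle+1)} .$$
Now $d_\alpha\langle\lambda_0,\alpha^\vee\rangle$ is the height of
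$\alpha$. So the only poles through $\lambda_0$ are simple poles coming
from the simple roots with $w\alpha_i<0$, and all four occur only for
$w=w_0$. Therefore the constant term maps $\Theta$ onto
$\otimes'_\nu\Theta_\nu$.

A Borel Eisenstein series and its residues have no cuspidal component
along any standard parabolic subgroup other than $B$. Hence they are
determined by their constant terms along $U$ (\cite{M-W}, I.3.7 and
IV.1.9), and the above map is injective. By Langlands' criterion
(\cite{M-W}, I.4.11), such a form is square integrable if each of its
exponents is a combination of the simple roots with negative
coefficients. Here the only exponent is $-\lambda_0$, which has this
property because $\lambda_0$ is strictly dominant.
\end{proof}

\subsection{\bf A Hecke Eigenvalue}

Let $\nu$ be an odd place, and put $t_0=h_{e_1}(\varpi)\in Z_\nu$. We
write $g\cdot f$ for right translation.

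\begin{proposition}\label{hecke}
Every $J$-fixed vector $f\in\Theta_\nu$ is $K$-fixed, and satisfies
\begin{equation}\label{eigen}
\int\limits_J jt_0\cdot f\,dj=q^{-3}f .
\end{equation}
\end{proposition}

\begin{proof}
Let $\alpha$ be a simple root. Since
$M_{w_0}=M_{w_\alpha}M_{w_\alpha^{-1}w_0}$, we have
$$f(k)=\int\limits_{F_\nu}f'(w_\alpha^{-1}x_\alpha(r)k)\,dr
\qquad(k\in K)$$
for some $f'\in I_\nu(\lambda)$, where $\lambda=-w_\alpha\lambda_0$.
Note that $\langle\lambda,\alpha^\vee\rangle=1/d_\alpha$. After
averaging, we may assume that $f'$ is $J$-fixed. By the Bruhat
decomposition $K=\bigcup_wU(\oo)wJ$, the restriction of $f'$ to $K$ is
then also left $J$-invariant. So we may view this restriction as a
function on $B(\Fq)\backslash G(\Fq)$.

Consider the shell $r^{-1}=\varpi^ma$, where $m\ge1$ and $a$ runs over
$\oo^*$. It has volume $(1-q^{-1})q^m$. By \eqref{sl2} and
\eqref{symbol}, the integrand on it is
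$\eta(a)^{m(d_\alpha-1)}f'(h_\alpha(\varpi^m)k)$. If $d_\alpha\nmid m$,
the shell contributes zero. If $d_\alpha\mid m$, then by \eqref{torus}
it contributes $(1-q^{-1})q^{-m/d_\alpha}f'(k)$. These contributions
add up to $q^{-1}f'(k)$. Adding the integral over $\oo$, we get
$$qf(k)=f'(k)+\sum_{r\in\Fq}f'(w_\alpha^{-1}x_\alpha(r)k)
=\sum_{p\in B(\Fq)\backslash P_\alpha(\Fq)}f'(pk),$$
where $P_\alpha=B\cup Bw_\alpha B$. Thus $f|_K$ is left invariant under
each of the four groups $P_\alpha(\Fq)$. They generate $G(\Fq)$, so $f$
is constant on $K$. By the Iwasawa decomposition, $f$ is $K$-fixed.

The left side of \eqref{eigen} is a $J$-fixed vector of $\Theta_\nu$,
so it too is $K$-fixed, and it suffices to compare the two sides at the
identity. Since $e_1$ is dominant and $t_0$ is central in
$\widetilde{T}_\nu$, the Iwahori factorization gives
$Jt_0\subset U(\oo)t_0K$. Hence, for all $j\in J$,
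$$f(jt_0)=f(t_0)=q^{-\langle\rho-\lambda_0,\,2e_1\rangle}f(1)
=q^{-(11-8)}f(1).$$
This proves \eqref{eigen}.
\end{proof}

\subsection{\bf Fourier Coefficients along an Abelian Subgroup}

Put $\beta_0=e_1$ and $\beta_{\pm i}=e_1\pm e_{i+1}$ for $i=1,2,3$.
Thus
\begin{equation}\label{pairs}
\beta_i+\beta_{-i}=2\beta_0 .
\end{equation}
These seven root groups generate an abelian group $N$. Inside the group
$Spin_9$ with roots $\pm e_i,\ \pm e_i\pm e_j$, it is the unipotent
radical of the stabilizer of an isotropic line. So the group $Spin_7$
whose roots are orthogonal to $e_1$ acts on $N$ by its standard
representation. Write the elements of $N$ as
$x(r)=\prod_{i=-3}^3x_{\beta_i}(\pm r_i)$. We take the plus sign for
$i\ge0$, and choose the other three signs so that the invariant
quadratic form is
$$Q(r)=r_0^2+r_1r_{-1}+r_2r_{-2}+r_3r_{-3}.$$
With respect to the pairing $\xi\cdot r=\sum\xi_ir_i$, the dual form is
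$$Q^*(\xi)=\xi_0^2+4(\xi_1\xi_{-1}+\xi_2\xi_{-2}+\xi_3\xi_{-3}).$$

\begin{proposition}\label{cone}
Let $\xi\in F^7$ with $Q^*(\xi)\ne0$. Then for all $\theta\in\Theta$
and $g\in\widetilde{G}(\A)$,
\begin{equation}\label{Ncoef}
\int\limits_{(F\backslash\A)^7}\theta(x(r)g)\psi(\xi\cdot r)\,dr=0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix $\xi$, $g$ and $\theta$, with $\|\theta\|=1$ in $L^2$. Choose an
odd place $\nu$ at which $\theta$ is $K$-fixed, $g$ and $\xi$ are
integral, $Q^*(\xi)$ is a unit, and $\psi_\nu$ has conductor $\oo$.
Almost every place will do. Multiplying $g$ on the right by an element
of $K$, we may assume that $g$ commutes with $\widetilde{G}_\nu$. Let
$\chi(a)=\psi_\nu(\varpi^{-1}a)$, a nontrivial character of $\Fq$, and
put
$$\theta'=\sum_{r\in\Fq^7}\chi(\xi\cdot r)\ x(\varpi^{-1}r)\cdot\theta .$$
Replacing $\theta$ by $\theta'$ multiplies the integral in
\eqref{Ncoef} by $q^7$. So it suffices to show that $\theta'=0$.

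Let $\varphi(y)=\langle y\cdot\theta,\theta\rangle$ for
$y\in\widetilde{G}_\nu$. This function is genuine and $K$-biinvariant,
and $\varphi(t_0)=q^{-3}$ by Propositions \ref{residue} and
\ref{hecke}. Put $\Phi(r)=\varphi(x(\varpi^{-1}r))$ for $r\in\Fq^7$.
Then $\Phi(0)=1$ and
\begin{equation}\label{norm}
\|\theta'\|^2=q^7\sum_{r\in\Fq^7}\Phi(r)\chi(\xi\cdot r).
\end{equation}

We first compute $\Phi$. It is invariant under $Spin_7(\Fq)$. This
group is transitive on the nonzero vectors with a given value of $Q$.
(Use Witt's theorem, and note that the stabilizer of a vector in the
orthogonal group contains elements of every determinant and spinor
norm.) Hence there is a function $c$ on $\Fq$ such that
$\Phi(r)=c(Q(r))$ for $r\ne0$. By \eqref{sl2},
$$c(1)=\varphi(x_{e_1}(\varpi^{-1}))=\varphi(t_0)=q^{-3}.$$
Next take $r_1=a\in\oo^*$ and $r_{-1}=b\in\oo$, with all other
coordinates zero. Then $x(\varpi^{-1}r)=x_{\beta_1}(\varpi^{-1}a)y$,
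where $y=x_{\beta_{-1}}(\pm\varpi^{-1}b)$. The element $y$ commutes
with the root groups of $\pm\beta_1$, since $\beta_1$ and $\beta_{-1}$
are orthogonal long roots. So \eqref{sl2} and \eqref{symbol} give
$$c(ab)=\varphi(h_{\beta_1}(a^{-1}\varpi)y)
=\eta(a)\varphi(h_{\beta_1}(\varpi)y)=\eta(a)c(b).$$
Taking $b=1$ gives $c(a)=q^{-3}\eta(a)$. Taking $b=0$ and $a$ a
nonsquare gives $c(0)=0$. Thus
\begin{equation}\label{Phi}
\Phi(r)=q^{-3}\eta(Q(r))\qquad(r\ne0).
\end{equation}

It remains to evaluate a Gauss sum. Let
$\tau=\sum_{a\in\Fq}\chi(a^2)$, which is nonzero. For $a\in\Fq$ and
$t\in\Fq^*$ we have
$$\tau\,\eta(a)=\sum_{s\in\Fq^*}\eta(s)\chi(sa),\qquad
\sum_{r\in\Fq^7}\chi(tQ(r)+\xi\cdot r)
=q^3\tau\,\eta(t)\,\chi\Big(-\frac{Q^*(\xi)}{4t}\Big).$$
In the second formula, the variable $r_0$ contributes
$\tau\eta(t)\chi(-\xi_0^2/4t)$ and each pair $r_i,r_{-i}$ contributes
$q\chi(-\xi_i\xi_{-i}/t)$. Combining the two formulas, and using that
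$Q^*(\xi)$ is a unit, we obtain
$$\sum_{r\in\Fq^7}\eta(Q(r))\chi(\xi\cdot r)
=q^3\sum_{t\in\Fq^*}\chi\Big(-\frac{Q^*(\xi)}{4t}\Big)=-q^3 .$$
By \eqref{norm} and \eqref{Phi},
$\|\theta'\|^2=q^7(1-q^{-3}q^3)=0$.
\end{proof}

\subsection{\bf The Minimality Theorem}

\begin{theorem}[Ginzburg]\label{main}
For every unipotent orbit $\mathcal{O}$ of $F_4$ greater than $A_1$,
all Fourier coefficients attached to $\mathcal{O}$ vanish identically
on $\Theta$. Every nonzero $\theta\in\Theta$ has a nonzero Fourier
coefficient attached to $A_1$.
\end{theorem}

\begin{proof}
We begin with the second assertion. The diagram of $A_1$ is $1000$, and
$U(2)$ is the root group of the long root $\gamma=(2342)$. If
$\theta_\ell=0$ for all $\ell\ne0$, then $\theta$ is left invariant
under $x_\gamma(\A)$. Being left $G(F)$-invariant, it is then left
invariant under $x_{-\gamma}(\A)$ as well. By \eqref{symbol}, the group
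generated by these two root groups contains the central element $-1$.
Since $\theta$ is genuine, $\theta=0$.

Now let $\mathcal{O}$ be greater than $A_1$. The only property of
$\mathcal{O}$ which we use is that \emph{some short root $\mu$ has
degree two}. The following table lists the fourteen diagrams together
with such a root.
$$\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l}
\mu&\text{orbits and their diagrams}\\ \hline
(1232)&\widetilde{A}_1\colon0001,\quad
A_1+\widetilde{A}_1\colon0100\\
(1110)&A_2\colon2000,\quad B_2\colon2001,\quad C_3(a_1)\colon1010,\quad
F_4(a_3)\colon0200\\
(0121)&A_2+\widetilde{A}_1\colon0010,\quad
\widetilde{A}_2+A_1\colon0101,\quad B_3\colon2200\\
(0001)&\widetilde{A}_2\colon0002,\quad C_3\colon1012,\quad
F_4(a_2)\colon0202,\quad F_4(a_1)\colon2202,\quad F_4\colon2222
\end{array}$$
Choose a Weyl element $w\in G(F)$ with $we_1=\mu$. From now on we write
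$N$, $x(r)$ and $\beta_i$ for $wNw^{-1}$, $wx(r)w^{-1}$ and $w\beta_i$.
Then \eqref{pairs} and Proposition \ref{cone} remain true, and
$$\deg\beta_0=2,\qquad \deg\beta_i+\deg\beta_{-i}=4 .$$
For $\ell\in V^*$ and $\deg\beta_i=2$, let $\ell_i$ be the coefficient
of $r_i$ in $\ell$. Define
$$P(\ell)=\ell_0^2+4\sum\ell_i\ell_{-i},$$
the sum being over those $i\in\{1,2,3\}$ for which
$\deg\beta_i=\deg\beta_{-i}=2$. Because of the term $\ell_0^2$, this is
a nonzero polynomial on $V^*$.

Suppose that $\ell\in V^*(F)$ lies in the open orbit. Since $L(F)$ is
Zariski dense in $L$, there is $m\in L(F)$ with $P(m\ell)\ne0$. As
$\theta_\ell(g)=\theta_{m\ell}(mg)$, we may assume that $P(\ell)\ne0$.

Let $N'=N\cap U(2)$, and let $\psi(\xi\cdot r)$ be any character of
$[N]$ which agrees with $\psi\circ\ell$ on $[N']$. If $\deg\beta_i=2$,
then $\xi_i=\ell_i$. If $\deg\beta_i\ne2$, then one of $\beta_{\pm i}$
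has degree at least three. The corresponding coordinate of $\xi$ is
zero, and so $\xi_i\xi_{-i}=0$. Hence
$$Q^*(\xi)=P(\ell)\ne0$$
for \emph{every} such $\xi$. Fourier expansion on the compact abelian
group $[N]$, together with Proposition \ref{cone}, now gives
$$\int\limits_{[N']}\theta(ug)\psi(\ell(u))\,du=0
\qquad\text{for all } g\in\widetilde{G}(\A).$$
Finally, the groups $N'U(j)$, $j\ge2$, form a chain from $U(2)$ down to
$N'$ in which each group is normal in the preceding one. Integrating in
stages along this chain, we conclude that $\theta_\ell=0$.
\end{proof}

\end{document}
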